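\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Nonrigidity by random sampling]{Nonrigidity of the trigonometric system\\ by random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sinai's theorem that the trigonometric system is not rigid in $L_p(\T)$ for $1\le p<2$. One algebraic identity and a variance computation show that, for every $N\ge1$, the exponentials with frequencies $|k|\le N$ lie within $N^{-\alpha/60}$ of a subspace of dimension at most $9N^{1-\alpha/60}$, where $\alpha=1/p-1/2$.
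\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

How well a bounded subset $W$ of a complex normed space $X$ can be approximated in dimension $n$ is measured by its Kolmogorov width
\[
d_n(W,X)=\inf_{\dim L\le n}\ \sup_{x\in W}\ \inf_{y\in L}\norm{x-y}_X,
\]
in which $L$ denotes a linear subspace of $X$. Informally, a finite system is rigid when its width cannot be made small without taking $n$ comparable to the size of the system. We work on the circle $\T=\mathbb R/\mathbb Z$, of total measure one, and write $\norm{\cdot}_p$ for the norm of the complex space $L_p(\T)$. Our notation follows~\cite{Sinai}:
\[
e(t)=e^{2\pi it},\qquad e_k(t)=e(kt),\qquad \mathcal E_N=\{e_k\mid |k|\le N\}.
\]
The exponent $p\in[1,2)$ is fixed, $\alpha=\frac1p-\frac12$, and logarithms are natural.

Orthonormal systems are rigid in $L_2$, but need not be so in $L_p$. Malykhin~\cite{Mal22} showed this for the Walsh system, using the construction by which Alman and Williams~\cite{AW} had disproved the rigidity of Walsh--Hadamard matrices in the Hamming metric. He asked whether the trigonometric system is likewise nonrigid in $L_1$; see also~\cite{Mal24}. Sinai~\cite[Theorem~1]{Sinai} answered the question in the following quantitative form. If
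\begin{equation}\label{eq:range}
\log N\ge\frac{324}\alpha\max\Bigl(50,\ \log\frac4\alpha\Bigr)^2
\qquad\text{and}\qquad
\theta=\frac1{18}\sqrt{\alpha\log N},
\end{equation}
then there is an integer $n$ such that
\begin{equation}\label{eq:sinai}
n\le2Ne^{-\theta},\qquad d_n\bigl(\mathcal E_N,L_p(\T)\bigr)\le\frac8\alpha\,e^{-\theta}.
\end{equation}
His proof passes to a discrete Fourier matrix whose order is a product of suitably chosen primes. As in the work of Dvir and Liu~\cite{DL}, this matrix is split into tensor factors by the Chinese remainder theorem. An eigenvalue is then subtracted from each factor, and the accumulated error is estimated. Later Malykhin~\cite{Mal26} obtained, for each $\eta>0$ and all large $N$, an error of order $N^{-\alpha+\eta}$ in dimension of order $N^{1-a(\eta)}$, where $a(\eta)>0$, and showed that the exponent $\alpha$ is sharp. That argument starts from the same decomposition and is more involved; among other things, it uses truncated tensor expansions and polynomial interpolation.

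The purpose of this note is a simpler proof. We obtain the error $N^{-\alpha/60}$ in dimension at most $9N^{1-\alpha/60}$ for all $N\ge1$ (Theorem~\ref{thm:main}), which contains~\eqref{eq:sinai} in the whole range~\eqref{eq:range} (Corollary~\ref{cor:sinai}). A power saving is already known from~\cite{Mal26}, and we do not recover the sharp error exponent found there. What is gained is that the proof takes place directly on the circle, with no discretization, no prime numbers and no rank estimates.

The subspace is chosen at random. Using the binary digits of $k<2^m$, we write $e_k$ as the expectation of a multiple of a random function $f$, where $f$ does not depend on $k$. The span of $r$ samples of $f$ then approximates $e_k$ with pointwise variance at most $R/r$, where $R$ is a Riesz product with mean $2^m$. This is useless in $L_2$ unless $r>2^m$. For $p<2$, however, the mean of $R^{p/2}$ is exponentially smaller than $2^{mp/2}$, so far fewer samples suffice.

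Replacing an expectation by a sample mean is Maurey's empirical method~\cite{Pisier}. The decay of fractional moments of a product of independent densities is the mechanism of Kakutani's theorem~\cite{Kakutani}, and inserting random phases in a Riesz product is a standard device; see, for example,~\cite{KS}. The identity in Lemma~\ref{lem:digit} comes from shifting the Fourier matrix of order two by an eigenvalue, an idea we take from~\cite[Lemma~2]{Sinai}. Here the eigenvalue is random, and the resulting errors cancel on average. No result of these papers is used in the proof.

\section{Main Results}

We begin with a single binary digit $b$. The first lemma represents $z^b$ as the mean of a random product in which one factor depends only on $b$ and the other only on $z$.

\begin{lemma}\label{lem:digit}
Let $b\in\{0,1\}$, let $z\in\mathbb C$ with $|z|=1$, and let $\eps$ take the values $\pm1$ with equal probability. Then
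\[
X=(\eps\sqrt2-1)^b\Bigl(1+\eps\,\frac{1+z}{\sqrt2}\Bigr)
\]
satisfies $\E X=z^b$ and $\E|X|^2=2+(-1)^b\re z$.
\end{lemma}

\begin{proof}
We have
\[
X=z^b+\eps\,\frac{1+(-1)^bz}{\sqrt2}.
\]
For $b=0$ this is the definition, and for $b=1$ it follows by multiplying out and using $\eps^2=1$. Hence $\E X=z^b$ and $\E|X|^2=1+\frac12|1+(-1)^bz|^2=2+(-1)^b\re z$.
\end{proof}

As $z$ runs over the circle, this second moment has mean $2$ but is not constant. The saving for $p<2$ comes from this fact alone.

\begin{lemma}\label{lem:moment}
For $1\le p<2$,
\[
\int_\T(2+\cos2\pi s)^{p/2}\,ds\le2^{p/2}e^{-p\alpha/32}.
\]
\end{lemma}

\begin{proof}
Put $\beta=p/2$, so that $\frac12\le\beta<1$ and $1-\beta=p\alpha$. Integrate the uniformly convergent binomial series of $(1+\frac12\cos2\pi s)^\beta$ term by term. The odd powers of the cosine contribute zero, and $\binom\beta l<0$ for even $l\ge2$. Keeping only $l=0$ and $l=2$, we get
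\[
\int_\T\Bigl(1+\frac12\cos2\pi s\Bigr)^\beta ds
\le1-\frac{\beta(1-\beta)}{16}\le1-\frac{p\alpha}{32}\le e^{-p\alpha/32}.\qedhere
\]
\end{proof}

We now multiply over the digits and sample.

\begin{theorem}\label{thm:main}
Let $1\le p<2$, let $N\ge1$ be an integer, and put $\delta=N^{-\alpha/60}$. Then there is an integer $n$ such that
\[
n\le9\delta N,\qquad d_n\bigl(\mathcal E_N,L_p(\T)\bigr)\le\delta.
\]
\end{theorem}

\begin{proof}
Take $K=2^m$ with $2N<K\le4N$, and put $r=\lceil\delta K\rceil$. Since $m\ge\log N/\log2\ge\frac43\log N$, we have
\begin{equation}\label{eq:choice}
(K/r)^{1/2}e^{-\alpha m/32}\le\delta^{-1/2}N^{-\alpha/24}=\delta^2.
\end{equation}
Multiplication by $e_N$ is a linear isometry of $L_p(\T)$ onto itself, so it is enough to approximate the functions $e_k$ with $0\le k<K$. Write $k=\sum_{j<m}k_j2^j$ with $k_j\in\{0,1\}$; here and below $j$ runs from $0$ to $m-1$.

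For phases $\varphi\in\T^m$ and signs $\eps\in\{-1,1\}^m$ define
\[
f_{\varphi,\eps}(t)=\prod_{j<m}\Bigl(1+\eps_j\frac{1+e(2^jt+\varphi_j)}{\sqrt2}\Bigr),
\qquad
a_{\varphi,\eps}(k)=\prod_{j<m}\bigl((\eps_j\sqrt2-1)\,e(-\varphi_j)\bigr)^{k_j}.
\]
Fix $\varphi$, $k$ and $t$, and let the signs be independent and uniform. Lemma~\ref{lem:digit}, applied to the $j$th factors with $b=k_j$ and $z=e(2^jt+\varphi_j)$, gives
\begin{align*}
\E_\eps\bigl[a_{\varphi,\eps}(k)f_{\varphi,\eps}(t)\bigr]
&=\prod_{j<m}e(2^jt)^{k_j}=e_k(t),\\
\E_\eps\bigl|a_{\varphi,\eps}(k)f_{\varphi,\eps}(t)\bigr|^2
&=\prod_{j<m}\bigl(2+(-1)^{k_j}\cos2\pi(2^jt+\varphi_j)\bigr)=:R_k(t,\varphi).
\end{align*}

Choose one point $\varphi\in\T^m$ and $r$ sign vectors $\eps^1,\ldots,\eps^r$, all uniformly and independently, and set
\[
g_k=\frac1r\sum_{i=1}^ra_{\varphi,\eps^i}(k)\,f_{\varphi,\eps^i},\qquad0\le k<K.
\]
Given $\varphi$, the number $g_k(t)$ is the average of $r$ independent variables with mean $e_k(t)$ and variance at most $R_k(t,\varphi)$. As $p\le2$, Jensen's inequality yields
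\[
\E\bigl(|e_k(t)-g_k(t)|^p\bigm|\varphi\bigr)\le\bigl(R_k(t,\varphi)/r\bigr)^{p/2}.
\]
For fixed $k$ and $t$ the factors of $R_k(t,\varphi)$ are independent, and each is distributed as $2+\cos2\pi s$ with $s$ uniform on $\T$. Averaging over $\varphi$, integrating over $t$, and using Lemma~\ref{lem:moment} and~\eqref{eq:choice}, we find
\[
\E\norm{e_k-g_k}_p^p
\le r^{-p/2}\bigl(2^{p/2}e^{-p\alpha/32}\bigr)^m
=\bigl((K/r)^{1/2}e^{-\alpha m/32}\bigr)^p\le\delta^{2p}.
\]

Call $k$ exceptional if $\norm{e_k-g_k}_p>\delta$. By Markov's inequality each $k$ is exceptional with probability at most $\delta^p\le\delta$, so some outcome has at most $\delta K$ exceptional indices. For that outcome let $L$ be spanned by the $r$ functions $f_{\varphi,\eps^i}$ and by the $e_k$ with exceptional $k$. All the $g_k$ belong to $L$, so every $e_k$, $0\le k<K$, is within $\delta$ of $L$. Finally, since $\delta N\ge1$,
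\[
\dim L\le r+\delta K\le2\delta K+1\le9\delta N.\qedhere
\]
\end{proof}

Sinai's theorem follows by substitution.

\begin{corollary}\label{cor:sinai}
If $\theta=\frac1{18}\sqrt{\alpha\log N}\ge1$, then there is an integer $n\le Ne^{-\theta}$ with $d_n(\mathcal E_N,L_p(\T))\le e^{-\theta}$. In particular, \eqref{eq:sinai} holds under the assumption~\eqref{eq:range}, and the trigonometric system is not rigid in $L_p(\T)$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main} we have $\delta=e^{-324\theta^2/60}\le e^{-5\theta}\le e^{-4}e^{-\theta}$, and so $9\delta\le e^{-\theta}$. The assumption~\eqref{eq:range} implies $\theta\ge50$. For fixed $p$ we have $\theta\to\infty$ as $N\to\infty$, so the dimension is $o(N)$ and the error is $o(1)$.
\end{proof}

\begin{remark}
The only property of the functions $e(2^jt)$ that entered the proof is that they have modulus one, because the independence was supplied by the phases $\varphi_j$. Let $u_0,\ldots,u_{m-1}$ be any measurable functions of modulus one on a probability space. Replace $e(2^jt+\varphi_j)$ by $u_je(\varphi_j)$ and take $\delta=e^{-\alpha m/80}$, so that again $(K/r)^{1/2}e^{-\alpha m/32}\le\delta^2$. The same argument then places all the products $\prod_{j<m}u_j^{k_j}$, $k_j\in\{0,1\}$, within $L_p$-distance $\delta$ of a subspace of dimension at most $2^{m+1}\delta+1$. For the Rademacher functions this gives the power saving for the Walsh system proved in~\cite[Theorem~1]{Mal22}. As noted in~\cite{Sinai}, one passes to real scalars, and to $\cos2\pi kt=\re e_k(t)$ and $\sin2\pi kt=\re(-ie_k(t))$, by taking the real parts of the elements of the subspace. This at most doubles the dimension and does not increase the error.
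\end{remark}

\textbf{AI disclosure statement.} The proof and the text of this note were produced by an AI model.

\end{document}
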